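\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\Var{\operatorname{Var}}
\newcommand\Cov{\operatorname{Cov}}
\newcommand\bp{{\mathbf p}}
\newcommand\bq{{\mathbf q}}
\newcommand\bn{{\mathbf n}}
\newcommand\bd{{\mathbf d}}
\newcommand\bw{{\mathbf w}}
\newcommand\cT{{\mathcal T}}
\newcommand\cH{{\mathcal H}}
\newcommand\cX{{\mathcal X}}
\newcommand\cE{{\mathcal E}}
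\newcommand\cL{{\mathcal L}}
\newcommand\cS{{\mathcal S}}
\newcommand\pip{\pi_{\bp}}
\newcommand\dto{\overset{\mathrm d}{\longrightarrow}}
\newcommand\op{o_{\mathrm p}}

\title{Fringe trees and additive functionals for random trees\\ without moment conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the fringe subtree counts of a Galton--Watson tree conditioned to have $n$ vertices are jointly asymptotically normal for every critical offspring distribution, and for every subcritical one with infinite variance, provided that $n$ avoids a set of logarithmic density zero. The exceptional set is needed: it can have positive upper density, and every probability distribution on the line can occur as a subsequential limit law. This answers questions of Janson and of Berzunza Ojeda, Holmgren and Janson, and disproves a conjecture of Th\'evenin. We also prove central limit theorems for a class of additive functionals that contains the independence number and eigenvalue multiplicities, both for these trees and for uniformly random trees with given vertex degrees.

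The main tool is a monotonicity argument in $n$. When the variance is infinite, it shows that for almost all $n$ the vertex degrees can be coupled with an i.i.d.\ sequence so that they differ in only $o(\sqrt n)$ places.
\end{abstract}

\section{Introduction and main results}

In this paper, we study the fluctuations of fringe tree counts, and of more general additive functionals, in conditioned Galton--Watson trees and in random trees with given vertex degrees. Our aim is to find what remains of the central limit theorem when nothing is assumed about the tail of the degree distribution.

All trees are finite, rooted and plane. We write $|T|$ for the number of vertices of $T$. The degree of a vertex is its number of children, $n_T(i)$ is the number of vertices of degree $i$, and $(n_T(i))_{i\ge0}$ is the \emph{degree statistic} of $T$. The \emph{fringe tree} $T_v$ is formed by a vertex $v$ and its descendants, and $N_{T'}(T):=|\{v\in T:T_v=T'\}|$.

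Throughout, $\bp=(p_i)_{i\ge0}$ is a probability distribution with $p_0>0$, mean $\mu\le1$ and variance $\sigma^2\le\infty$. It is \emph{critical} if $\mu=1$. The Galton--Watson tree $\cT_\bp$ with this offspring distribution has the law
\begin{equation}
\pip(T):=\prod_{i\ge0}p_i^{n_T(i)}.
\end{equation}
Let $\cT_{\bp,n}$ be $\cT_\bp$ conditioned to have $n$ vertices. Here $n$ is always large and $n\equiv1\pmod h$, where $h:=\gcd\{i:p_i>0\}$. Every simply generated tree whose weight sequence has positive radius of convergence is of this form \cite{J12}.

The proportion $N_T(\cT_{\bp,n})/n$ obeys a law of large numbers for every $\bp$ \cite{Aldous,J12}. A central limit theorem was proved by Janson \cite{J16} when $\mu=1$ and $\sigma^2<\infty$. Berzunza Ojeda, Holmgren and Janson \cite[Theorem 7.2]{BHJ}, using results of Th\'evenin \cite{Thevenin} on degree counts, added two cases: $\mu=1$ with $\bp$ attracted to a stable law of index in $(1,2]$, and $\mu<1$ with $p_i$ asymptotic to a power of $i$. They asked whether the theorem holds for all weight sequences \cite[Problems 7.7 and 7.8]{BHJ}. The question goes back to \cite[Problem 21.4]{J12}, and for degree counts a positive answer was conjectured in \cite{Thevenin}.

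Our first result gives a positive answer for almost all $n$ whenever the variance is infinite. A set $\cE\subset\mathbb N$ has \emph{logarithmic density zero} if $\sum_{n\in\cE,\,n\le y}1/n=o(\ln y)$ as $y\to\infty$. For trees $T,T'$, let
\begin{equation}\label{tgamma}
\widetilde\gamma_\bp(T,T'):=N_{T'}(T)\pip(T)+N_T(T')\pip(T')-\mathbf 1_{\{T=T'\}}\pip(T)-(|T|+|T'|-1)\pip(T)\pip(T').
\end{equation}

\begin{theorem}\label{Tmain}
Suppose that $\sigma^2=\infty$. Then there are a set $\cE$ of logarithmic density zero and probability distributions $\bq_n\to\bp$ such that, for any fixed trees $T_1,\dots,T_k$, as $n\to\infty$ outside $\cE$,
\begin{equation}\label{main}
\left(\frac{N_{T_i}(\cT_{\bp,n})-n\pi_{\bq_n}(T_i)}{\sqrt n}\right)_{i=1}^k\dto\mathrm N\Bigl(0,\bigl(\widetilde\gamma_\bp(T_i,T_j)\bigr)_{i,j=1}^k\Bigr).
\end{equation}
The covariance matrix is non-singular if the $T_i$ are distinct and all $\pip(T_i)>0$.
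\end{theorem}

Together with \cite{J16}, this covers every critical offspring distribution. The covariances are those found in \cite{BHJ} for the stable case.

The next theorem shows that the answer for all $n$ is negative, with any normalization. Let $\cL_n$ be the number of leaves of $\cT_{\bp,n}$, which is both a degree count and a fringe tree count. We call it asymptotically normal if $(\cL_n-b_n)/a_n\dto\mathrm N(0,1)$ for some $a_n>0$ and $b_n$.

\begin{theorem}\label{Tcounter}
\begin{enumerate}[label=\upshape(\roman*)]
\item Let $\varphi$ be any positive function with $\varphi(i)\to\infty$. There is a critical $\bp$ with $\sum_ii^2p_i/\varphi(i)<\infty$ that has both of the following properties.
\begin{enumerate}[label=\upshape(\alph*)]
\item Every probability distribution on $\mathbb R$ is the limit law of $(\cL_n-b_n)/a_n$ along some subsequence, for some $a_n>0$ and $b_n$.
\item There is a set of integers of upper density at least $1/2$ that contains no subsequence along which $\cL_n$ is asymptotically normal.
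\end{enumerate}
\item There is a distribution $\bp$ with $\mu<1$ and $\sigma^2<\infty$ such that $\cL_n$ is not asymptotically normal along any subsequence.
\end{enumerate}
\end{theorem}

Thus finite variance is the optimal moment condition for a central limit theorem along all $n$. Moreover, in Theorem \ref{Tmain} one can neither replace logarithmic density by natural density, nor include all subcritical distributions.

Theorem \ref{Tmain} comes from a stronger statement about the degrees. Let $\xi_1,\xi_2,\dots$ be i.i.d.\ with law $\bp$, let $S_n:=\xi_1+\dots+\xi_n$, and let $Y=(Y_1,\dots,Y_n)$ be $(\xi_1,\dots,\xi_n)$ conditioned on $S_n=n-1$. The degrees of $\cT_{\bp,n}$, listed in random order, are distributed as $Y$; given its degree statistic, the tree is uniform \cite{J12}.

\begin{theorem}\label{Tcoupling}
Suppose that $\sigma^2=\infty$. There are a set $\cE$ of logarithmic density zero, probability distributions $\bq_n\to\bp$ supported within the support of $\bp$, and couplings of $Y$ with i.i.d.\ variables $X_1,\dots,X_n$ of law $\bq_n$, such that, as $n\to\infty$ outside $\cE$,
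\begin{equation}\label{coupling}
|\{i\le n:X_i\ne Y_i\}|=\op(\sqrt n).
\end{equation}
\end{theorem}

We turn to additive functionals. A real function $f$ on trees, the \emph{toll function}, defines $F(H):=\sum_{v\in H}f(H_v)$ for every tree or forest $H$. For an edge $e$, let $H-e$ be the forest with $e$ deleted, so that the child in $e$ becomes a root, and let
\begin{equation}
\Delta_eF(H):=F(H)-F(H-e).
\end{equation}
This depends only on the component that contains $e$; we set it to $0$ if $e\notin H$. For a set $U$ of vertices, $H^U$ is obtained by deleting all edges from vertices in $U$ to their children, and $H^w:=H^{\{w\}}$.

Let $v$ be the parent in $e$, and let $w$ be $v$ or an ancestor of $v$. Consider the children of the vertices on the path from $w$ to $v$, other than those on the path and the child in $e$. We call their fringe trees the \emph{side branches} of $(e,w)$. The following condition says that deleting an edge has a bounded effect, and that suitable side branches almost stop this effect from travelling towards the root.

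\begin{condition}\label{Cond}
\begin{enumerate}[label=\upshape(\roman*)]
\item $\sup_{H,e}|\Delta_eF(H)|<\infty$.
\item For every $\delta>0$ there are a finite list $\mathcal B$ of trees with $\pip>0$, and an integer $\ell\ge0$, with $\ell=0$ if $\mu<1$, such that
\begin{equation}\label{screen}
|\Delta_eF(H)-\Delta_eF(H^w)|\le\delta
\end{equation}
whenever $w$ is at distance at least $\ell$ from $v$ and the side branches of $(e,w)$ include $\mathcal B$, with multiplicities.
\end{enumerate}
\end{condition}

For Galton--Watson trees we also assume
\begin{equation}\label{vertex}
\sup_{H,v}|F(H)-F(H^v)|<\infty.
\end{equation}

\begin{example}\label{Ex}
Condition \ref{Cond} and \eqref{vertex} hold for the following functionals; see Section \ref{Sappl}.
\begin{enumerate}[label=(\alph*)]
\item Any $F$ whose toll function has finite support.
\item When $\mu=1$, any $F$ whose toll function is bounded and depends only on a fixed number of generations.
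\item The independence number (and hence the matching number).
\item The logarithm of the number of independent sets.
\item The multiplicity of $\lambda$ as an eigenvalue of the adjacency matrix, where $\lambda$ is an eigenvalue of some tree with $\pip>0$.
\end{enumerate}
\end{example}

For a degree statistic $\bn=(n(i))_{i\ge0}$, let $|\bn|:=\sum_in(i)$ and $\bp(\bn):=\bn/|\bn|$, and let $\cT_\bn$ be uniform among the trees with this statistic. Suppose that
\begin{equation}\label{conv}
|\bn_\kappa|\to\infty\quad\text{and}\quad\bp(\bn_\kappa)\to\bp,\qquad\kappa\to\infty.
\end{equation}
We use the following results from \cite[Theorems 1.3, 1.5 and 8.1]{BHJ}. The fringe tree at a uniform vertex of $\cT_{\bn_\kappa}$ converges in law to $\cT_\bp$. The variables $(N_T(\cT_{\bn_\kappa})-|\bn_\kappa|\pi_{\bp(\bn_\kappa)}(T))/\sqrt{|\bn_\kappa|}$ converge jointly, together with their means and covariances, to centred normal variables. For trees with $\pip>0$, the limiting covariances are
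\begin{equation}\label{gamma}
\gamma_\bp(T,T')=\widetilde\gamma_\bp(T,T')+\Bigl(|T||T'|-\sum_{i:p_i>0}\frac{n_T(i)n_{T'}(i)}{p_i}\Bigr)\pip(T)\pip(T').
\end{equation}
Hence a central limit theorem holds for toll functions with finite support. Problem 8.5 of \cite{BHJ} asks for explicit conditions that allow infinite support. The next theorem provides such conditions, with no further assumption on the degrees.

\begin{theorem}\label{Tgiven}
Assume \eqref{conv} and Condition \ref{Cond}. There is $\gamma_\bp(f)\in[0,\infty)$, depending only on $\bp$ and $f$, such that
\begin{equation}\label{given}
\frac{F(\cT_{\bn_\kappa})-\E F(\cT_{\bn_\kappa})}{\sqrt{|\bn_\kappa|}}\dto\mathrm N(0,\gamma_\bp(f)),
\end{equation}
with convergence of all moments. If $f$ has finite support, then $\gamma_\bp(f)=0$ if and only if $f(T)=0$ for all $T$ with $|T|>1$ and $\pip(T)>0$.
\end{theorem}

The last assertion answers \cite[Problems 1.9, 6.4 and 8.3]{BHJ}. Combining Theorems \ref{Tcoupling} and \ref{Tgiven}, we obtain our final result.

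\begin{theorem}\label{Tadd}
Suppose that $\mu=1$ or $\sigma^2=\infty$, and assume Condition \ref{Cond} and \eqref{vertex}. Let $m_n$ be a median of $F(\cT_{\bp,n})$. There is $\widetilde\gamma_\bp(f)\in[0,\infty)$ such that
\begin{equation}
\frac{F(\cT_{\bp,n})-m_n}{\sqrt n}\dto\mathrm N(0,\widetilde\gamma_\bp(f))
\end{equation}as $n\to\infty$ outside a set of logarithmic density zero that depends only on $\bp$. No exceptional set is needed if $\mu=1$ and either $\sigma^2<\infty$ or $\bp$ is attracted to a stable law of index in $(1,2]$.
\end{theorem}

\begin{remark}
For critical trees, Janson \cite{J16} treats small toll functions, and bounded local ones, under finite variance. Ralaivaosaona, \v Sileikis and Wagner \cite{RSW} treat almost local toll functions, including Example \ref{Ex}(d), under higher moment assumptions. For recent work in other directions, see \cite{RR} on general subtree counts, \cite{BHJ2} on large fringe trees, and \cite{KV} on Poisson approximation. Under subexponentiality assumptions on a subcritical $\bp$, the degrees other than the largest are asymptotically i.i.d.\ in total variation \cite{AL}; Theorem \ref{Tcoupling} has a weaker conclusion but needs no regularity. We do not consider weight sequences with radius of convergence zero, for which the limiting fringe tree is a single vertex; see \cite{JJS}.
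\end{remark}

\begin{problem}
For which $\bp$ can the set $\cE$ in Theorem \ref{Tmain} be taken to be empty?
\end{problem}

Our approach to Theorem \ref{Tcoupling} is to condition on the degrees above a threshold slightly larger than $\sqrt n$. The other degrees are then close to i.i.d.\ variables from an exponential tilt of $\bp$. The tilt is random, and its fluctuations are the only obstruction to normality. We do not try to control them for a single $n$. Instead we show that, while the tilt fluctuates, increasing $n$ rapidly moves edges to the vertices of large degree. A logarithmic measure of the proportion of such edges is bounded above, and it can lose only a constant when $n$ doubles. Hence the tilt rarely fluctuates.

Several other ingredients are familiar. The step-by-step coupling in Lemma \ref{Lcouple} is in the manner of Marton \cite{Marton}, and Theorem \ref{Tcounter}(i)(a) is an analogue of Doeblin's universal laws \cite[XVII.9]{Feller}. Condition \ref{Cond} is a stabilization condition in the spirit of Penrose \cite{Penrose}. The construction of forests in Section \ref{Sgiven} is a version of Pitman's \cite{Pitman}, and martingales were applied to parameters of random trees in \cite{GIKM,ISZ}.

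\subsection{Organization of the paper}
Section \ref{Stilt} introduces the tilted distributions, and Section \ref{Sconc} contains the monotonicity argument. Theorems \ref{Tmain} and \ref{Tcoupling} are proved in Section \ref{Smain}, Theorem \ref{Tcounter} in Section \ref{Scounter}, and Theorem \ref{Tgiven} in Section \ref{Sgiven}. Section \ref{Sappl} treats Theorem \ref{Tadd} and Example \ref{Ex}. Appendix \ref{App} proves the local limit estimates that we need.

\subsection{Some notation}
Convergence of distributions on $\mathbb N_0$ is in total variation, or equivalently pointwise. We write $Z_n=\op(a_n)$ if $Z_n/a_n\to0$ in probability. The letters $c$ and $C$ denote positive constants that may change from line to line and may depend on $\bp$ and $f$, and $a\asymp b$ means $cb\le a\le Cb$. We let $(n)_k:=n(n-1)\cdots(n-k+1)$. The law $\mathrm N(0,0)$ is the point mass at $0$.

\section{Degrees and tilted distributions}\label{Stilt}

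In Sections \ref{Stilt}--\ref{Smain} and Appendix \ref{App} we assume $\sigma^2=\infty$; in particular $\mu>0$. For a large integer $L$ and $\beta\in\mathbb R$, define
\begin{equation}
\Lambda(\beta):=\ln\sum_{i\le L}p_ie^{\beta i},\qquad q^\beta_i:=p_ie^{\beta i-\Lambda(\beta)}\mathbf 1_{\{i\le L\}},
\end{equation}
and let $g(\beta):=\Lambda(\beta)-\beta$, $u(\beta):=1-\Lambda'(\beta)$ and $s(\beta):=\Lambda''(\beta)$. The distribution $\bq^\beta$ has mean $1-u$, variance $s$ and third central moment $s'$. Thus
\begin{equation}\label{deriv}
g'=-u,\qquad u'=-s,\qquad|s'|\le Ls.
\end{equation}
Let $P_m^\beta$ be the $m$-fold convolution of $\bq^\beta$. Then
\begin{equation}\label{tilt}
\P(\xi_1,\dots,\xi_m\le L,\ S_m=m-r)=e^{mg(\beta)+\beta r}P^\beta_m(m-r).
\end{equation}

\begin{lemma}\label{Ltilt}
Let $L\to\infty$, and let $\beta=\beta(L)$ satisfy $0\le u(\beta)\le1-\mu+o(1)$. Then $\beta\to0$, $\Lambda(\beta)\to0$ and $\bq^\beta\to\bp$.
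\end{lemma}

\begin{proof}
Fix $b>0$. Since $\sum_ip_ie^{bi}=\infty$, we have $\Lambda'(b)\to\infty$. Also, $\Lambda'(-b)$ tends to a limit smaller than $\mu$. As $\Lambda'$ is increasing, $|\beta|<b$ eventually. Furthermore, $\Lambda(0)\to0$, and $0\le\Lambda'\le1$ between $0$ and $\beta$. Hence $\Lambda(\beta)\to0$, and the last claim follows.
\end{proof}

\begin{lemma}\label{Leta}
There are numbers $\eta_N\to0$, with $\eta_N\ge N^{-1/2}$, such that for large $N$ and $N\le n\le2N$,
\begin{equation}
\P\Bigl(\sum_{i\le n}Y_i\mathbf 1_{\{Y_i\le\sqrt N\}}<(\mu-\eta_N)n\Bigr)\le N^{-3}.
\end{equation}
\end{lemma}

\begin{proof}
Fix a large $L$ and take $\beta$ with $u(\beta)=0$. By \eqref{tilt} and the classical local limit theorem, $\liminf n^{-1}\ln\P(S_n=n-1)\ge g(\beta)$. Letting $L\to\infty$ and using Lemma \ref{Ltilt}, we get $\P(S_n=n-1)=e^{-o(n)}$.

Given $\eta>0$, choose $K$ with $\sum_{i\le K}ip_i>\mu-\eta/2$. By Hoeffding's inequality, the event $\sum_{i\le n}\xi_i\mathbf 1_{\{\xi_i\le K\}}<(\mu-\eta)n$ has exponentially small probability, and this remains true after conditioning on $S_n=n-1$. Now let $\eta=\eta_N$ tend to $0$ sufficiently slowly.
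\end{proof}

For $L\ge\sqrt N$, call $\beta$ \emph{admissible} if $0\le u(\beta)\le1-\mu+2\eta_N$. By Lemma \ref{Ltilt}, $\bq^\beta\to\bp$ as $N\to\infty$, uniformly over such $L$ and $\beta$. The characteristic function $\chi$ of $\bq^\beta$ satisfies
\begin{equation}\label{chi}
1-|\chi(t)|^2=\sum_{i,k}q_i^\beta q_k^\beta\bigl(1-\cos((i-k)t)\bigr).
\end{equation}
Keep only the terms with $i,k\le K$, for a large fixed $K$. Since $\sigma^2=\infty$, we see that for each $V$ there is $c(V)>0$ such that \eqref{chi} is at least $\min(Vt^2,c(V))$ for $|t|\le\pi/h$ and large $N$. Hence there are $V_N\to\infty$, with $V_N\le\ln N$, such that for all $L\ge\sqrt N$ and admissible $\beta$,
\begin{equation}\label{VN}
1-|\chi(t)|^2\ge\min(V_Nt^2,N^{-1/2})\quad(|t|\le\pi/h),\qquad\text{and so}\qquad s(\beta)\ge V_N.
\end{equation}

Let $N_j:=h2^j+1$. For large $j$, choose integers $L_j$ such that
\begin{equation}\label{Lj}
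L_j/\sqrt{N_j}\to\infty,\qquad L_j^2\le N_jV_{N_j}^{1/2},\qquad L_j\le L_{j+1}\le2L_j.
\end{equation}
This is achieved by letting the first ratio increase slowly enough. Until the end of Section \ref{Smain} we write $N:=N_j$, $N':=N_{j+1}$, $L:=L_j$ and $V:=V_N$, where $j$ is large. Constants do not depend on $j$.

\begin{lemma}\label{Llocal}
The following hold uniformly for admissible $\beta$, with $s=s(\beta)$.
\begin{enumerate}[label=\upshape(\roman*)]
\item If $N/10\le m\le2N$, then $\max_zP_m^\beta(z)\le C(Ns)^{-1/2}$. If, moreover, $z=m(1-u(\beta))$ lies in $h\mathbb Z$, then $P^\beta_m(z)\ge c(Ns)^{-1/2}$.
\item With $\nabla_k:=\sum_z|P_k^\beta(z+h)-P_k^\beta(z)|$, we have $\sum_{k\le2N}\nabla_k=o(\sqrt N)$.
\end{enumerate}
\end{lemma}

The proof is given in Appendix \ref{App}.

\section{Concentration of the tilt}\label{Sconc}

Let $N\le n\le N'$. Call an entry of $Y$ \emph{large} if it exceeds $L$, and \emph{small} otherwise. The \emph{state} of $Y$ is $x=(M,r)$, where $M$ is the number of large entries and $r:=1+\sum_{Y_i>L}(Y_i-1)$. Then
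\begin{equation}\label{Mr}
LM<r\le n,\qquad\text{so}\qquad M=o(\sqrt N).
\end{equation}
The $m:=n-M$ small entries have sum $m-r$. Let
\[
W(x):=\P(\xi_1,\dots,\xi_M>L,\ S_M=r+M-1),
\]
which does not depend on $n$, and define the finite sets
\[
\cX_n:=\{x:W(x)>0,\ r\le(1-\mu+2\eta_N)(n-M)\}.
\]
They increase with $n$. If $m-r\ge(\mu-\eta_N)n$, then $r\le(1-\mu+\eta_N)m\le(1-\mu+2\eta_N)(m-h)$. Thus, writing $\P_n$ for the law of the state, Lemma \ref{Leta} gives
\begin{equation}\label{typical}
\P_n(\cX_{n-h})\ge1-N^{-3}.
\end{equation}

For $x\in\cX_n$ and real $t\in[n,N']$, define $\beta_t(x)$ by
\begin{equation}\label{beta}
u(\beta_t(x))=\frac r{t-M}.
\end{equation}
This value is admissible. Given the large entries and their positions, the small entries of $Y$ are i.i.d.\ with law $\bq^{\beta_n(x)}$, conditioned on their sum being equal to its mean.

For $N\le n<N'$, let $x$ and $x'$ be independent with law $\P_n$, and put
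\begin{equation}
\varepsilon_n:=\P\bigl(x,x'\in\cX_n,\ |\beta_n(x)-\beta_n(x')|>3/L\bigr).
\end{equation}
As $j$ varies, this defines $\varepsilon_n$ for all large $n$.

\begin{proposition}\label{Pconc}
We have $\sum_{n\le y}\varepsilon_n/n=o(\ln y)$ as $y\to\infty$.
\end{proposition}

The proof follows the evolution of the statistic
\begin{equation}
R_{n,L}:=\frac1n\sum_{i=1}^nY_i\min(1,Y_i/L)\in[1/(2L),1].
\end{equation}
Its counterpart in terms of the tilt is $Q(\beta):=u(\beta)+s(\beta)/(2L)$. By \eqref{deriv},
\begin{equation}\label{Q}
s/2\le-Q'\le3s/2.
\end{equation}
Where $u\ge0$, this gives $|Q'|\le3LQ$. We will often use that, in this range, $s$ and $Q$ change by bounded factors over intervals of length $O(1/L)$. For admissible $\beta$ we have $V\le s\le L$, and hence $1/L\le Q\le2$.

\begin{lemma}\label{LR}
For $N\le n\le N'$, we have $\E\ln R_{n,L}=\E[\ln Q(\beta_n(x))\mid x\in\cX_n]+O(1)$.
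\end{lemma}

\begin{proof}
By \eqref{typical}, states outside $\cX_n$ contribute $o(1)$. Condition on a state $x\in\cX_n$, write $\beta=\beta_n(x)$ and $s=s(\beta)$, and let $\Sigma$ be the sum of the squares of the small entries. Then $\Sigma\ge m-r\ge cN$, and
\[
nR_{n,L}=r+M-1+\Sigma/L\asymp r+\Sigma/L,\qquad nQ(\beta)\asymp r+Ns/L.
\]
It therefore suffices to show that $\E|\ln(\Sigma/(Ns))|\le C$.

By Lemma \ref{Llocal}(i), the law of any $\lceil m/2\rceil$ of the small entries has density at most $C$ with respect to the i.i.d.\ law. The second moment of $\bq^\beta$ lies in $[s,s+1]$, and its fourth moment is at most $L^2(s+1)$. Splitting the entries into two halves, we get $\E\Sigma\le CNs$. Chebyshev's inequality for one half gives, for a small $c$,
\[
\P(\Sigma\le cNs)\le CL^2/(Ns)\le Cs^{-1/2},
\]
by \eqref{VN} and \eqref{Lj}. Since always $\Sigma/(Ns)\ge c/s$, the expectation in question is at most $C+Cs^{-1/2}\ln s\le C$.
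\end{proof}

\begin{lemma}\label{Lmono}
We have
\begin{equation}\label{mono}
\E\ln R_{N',L}-\E\ln R_{N,L}\ge\frac{cV^{1/2}}N\sum_{N\le n<N'}\varepsilon_n-C.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: Interpolation.} With $m=t-M$ and $\beta=\beta_t(x)$, let
\[
w_t(x):=W(x)\frac{m^M}{M!}e^{mg(\beta)+\beta r}s(\beta)^{-1/2}.
\]
By \eqref{Mr}, $\binom nM\asymp(n-M)^M/M!$. Hence \eqref{tilt} and Lemma \ref{Llocal}(i) show that
\[
\P_n(x)=a_nw_n(x)e^{k_n(x)},\qquad x\in\cX_n,
\]
where $a_n$ does not depend on $x$ and $|k_n(x)|\le C$. Put $k_N(x):=0$ for $x\notin\cX_N$. Let $\bar k_t(x)$ be the affine function of $t$ that equals $k_N(x)$ at $t=N$ and $k_{N'}(x)$ at $t=N'$. For $t\in[N,N']$ with $n\le t<n+h$, let $\nu_t$ be the probability measure on $\cX_n$ proportional to $w_te^{\bar k_t}$. Then $\nu_n\asymp\P_n$ on $\cX_n$. At the two ends $n=N$ and $n=N'$, we have exactly $\nu_n=\P_n(\,\cdot\mid\cX_n)$.

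By \eqref{beta}, $\partial_t\beta=u(\beta)/(ms(\beta))$ and $mg'(\beta)+r=0$. Together with \eqref{deriv}, this yields
\begin{equation}\label{score}
\zeta:=\partial_t\ln\bigl(w_t(x)e^{\bar k_t(x)}\bigr)=g(\beta)+\frac Mm+\theta,\qquad|\theta|\le\frac{CLu(\beta)}{Ns(\beta)}+\frac CN.
\end{equation}

\emph{Step 2: A potential.} On $(-\infty,\beta]$ we have $-g'\ge u(\beta)=r/m>LM/m$. So there is a unique $\alpha=\alpha_t(x)\le\beta$ with
\begin{equation}\label{alpha}
g(\alpha)=g(\beta)+M/m,\qquad\text{and}\qquad\beta-1/L\le\alpha\le\beta.
\end{equation}
Let $\psi=\psi_t(x):=\ln Q(\alpha)$; thus $\psi=\ln Q(\beta)+O(1)$. Both $\psi$ and the main term $g(\alpha)$ of $\zeta$ are decreasing functions of $\alpha$.

Differentiating \eqref{alpha} gives $u(\alpha)\partial_t\alpha=u(\beta)\partial_t\beta+M/m^2$. As $u(\alpha)\ge u(\beta)$,
\[
0\le\partial_t\alpha\le\frac{u(\beta)}{ms(\beta)}+\frac1{mL}\le\frac{2Q(\beta)}{ms(\beta)}.
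\]
By \eqref{Q}, it follows that $|\partial_t\psi|\le C/N$. Consequently, for $n<t<n+h$,
\begin{equation}\label{cov}
\frac{d}{dt}\E_{\nu_t}\psi=\E_{\nu_t}\partial_t\psi+\Cov_{\nu_t}(\psi,\zeta)\ge\frac12\E\bigl[(\psi_1-\psi_2)(\zeta_1-\zeta_2)\bigr]-\frac CN,
\end{equation}
where the subscripts $1$ and $2$ refer to two independent states with law $\nu_t$.

\emph{Step 3: The covariance.} Suppose that $D:=\alpha_2-\alpha_1\ge0$, and write $u,s,Q$ for the values of these functions at $\alpha_1$. Let $D_0:=\min(D,1/L)$ and $b:=\alpha_1+D_0/2$. By \eqref{deriv} and since $u(\alpha_1+D_0)>0$,
\[
u-u(b)\le e^{1/2}\bigl(u(b)-u(\alpha_1+D_0)\bigr)\le2u(b).
\]
Thus $u(b)\ge u/3$, and $g(\alpha_1)-g(\alpha_2)\ge uD_0/6$. Moreover, $u(\beta_1),u(\beta_2)\le u$. With $s_*:=\min(s(\beta_1),s(\beta_2))\ge V$, we obtain from \eqref{score}
\begin{equation}\label{zeta}
\zeta_1-\zeta_2\ge u\Bigl(\frac{D_0}6-\frac{CL}{Ns_*}\Bigr)-\frac CN.
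\end{equation}

Suppose first that $D\ge1/L$. Then $u\ge u-u(\alpha_1+1/L)\ge cs/L$. In particular $Q\le Cu$ and $u/L\ge cV^{1/2}/N$. Also $L/(Ns_*)\le V^{-1/2}/L$. So \eqref{zeta} gives $\zeta_1-\zeta_2\ge cu/L$, while \eqref{Q} gives $\psi_1-\psi_2\ge cs/(LQ)\ge cs/(Lu)$. Hence
\begin{equation}\label{far}
(\psi_1-\psi_2)(\zeta_1-\zeta_2)\ge cs/L^2\ge cV^{1/2}/N.
\end{equation}

Suppose next that $D<1/L$. Then $s_*\asymp s$ and $0\le\psi_1-\psi_2\le CsD/Q\le C$. The bracket in \eqref{zeta} can be negative only if $D\le CL/(Ns)$. Hence
\begin{equation}\label{near}
(\psi_1-\psi_2)(\zeta_1-\zeta_2)\ge-\frac{Csu}Q\Bigl(\frac L{Ns}\Bigr)^2-\frac CN\ge-\frac CN.
\end{equation}

\emph{Step 4: Integration.} By \eqref{score} and Lemma \ref{Ltilt}, $\zeta$ is bounded, so $\nu_t\asymp\P_n$ on $\cX_n$ for $n\le t<n+h$. For such $t$, also $\beta_t-\beta_n=O(1/N)=o(1/L)$. Thus, by \eqref{alpha}, two states whose values of $\beta_n$ differ by more than $3/L$ have $|\alpha_1-\alpha_2|\ge1/L$. Now \eqref{cov}, \eqref{far} and \eqref{near} give
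\[
\frac d{dt}\E_{\nu_t}\psi\ge\frac{cV^{1/2}\varepsilon_n-C}N,\qquad n<t<n+h.
\]
At $t=n+h$ the support of $\nu_t$ grows from $\cX_n$ to $\cX_{n+h}$. By \eqref{typical} this changes $\E_{\nu_t}\psi$ by $O(N^{-3}\ln N)$, and there are at most $N$ such jumps. We integrate over $[N,N']$ and apply Lemma \ref{LR} at both ends.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pconc}]
Let $A_j:=\E\ln R_{N_j,L_j}\le0$ and $\bar\varepsilon_j:=N_j^{-1}\sum_{N_j\le n<N_{j+1}}\varepsilon_n$. Since $L_{j+1}\le2L_j$, we have $R_{n,L_{j+1}}\ge R_{n,L_j}/2$. So \eqref{mono} implies
\[
A_{j+1}-A_j\ge cV_{N_j}^{1/2}\bar\varepsilon_j-C.
\]
Summing, we find $\sum_{j\le J}V_{N_j}^{1/2}\bar\varepsilon_j=O(J)$. As $V_{N_j}\to\infty$, this gives $\sum_{j\le J}\bar\varepsilon_j=o(J)$, which is the claim.
\end{proof}

\section{Proof of Theorems \ref{Tmain} and \ref{Tcoupling}}\label{Smain}

It remains to remove the conditioning on the sum of the small entries.

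\begin{lemma}\label{Lcouple}
Let $\bq$ be a distribution on $h\mathbb N_0$ with mean at most $1$ and convolution powers $P_k$, and let $\nabla_k:=\sum_y|P_k(y+h)-P_k(y)|$. Suppose that $m\ge4$ and that $\max_yP_k(y)\le BP_m(z)$ for $m/4\le k\le m$. Then $m$ i.i.d.\ variables with law $\bq$ can be coupled with $m$ such variables conditioned to have sum $z$, so that the expected number of disagreements is at most $2B\sum_{k\le m}\nabla_k$.
\end{lemma}

\begin{proof}
Generate the two sequences one coordinate at a time, using a maximal coupling of the conditional laws. Consider a coordinate with $l$ coordinates before it and $k=m-1-l$ after it. In the conditioned sequence, the sum of this and the later coordinates is $y$ with probability $P_l(z-y)P_{k+1}(y)/P_m(z)$. The coordinate then equals $i$ with probability $q_iP_k(y-i)/P_{k+1}(y)$. So the probability of a disagreement is at most
\begin{equation}\label{disagree}
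\frac1{2P_m(z)}\sum_{i,i'}q_iq_{i'}\sum_yP_l(z-y)\,|P_k(y-i)-P_k(y-i')|.
\end{equation}
As a function of $y$, the last difference has $\ell^1$ norm at most $|i-i'|\nabla_k$ and supremum norm at most $|i-i'|\nabla_{\lfloor k/2\rfloor}\max P_{\lceil k/2\rceil}$. One of $l$ and $\lceil k/2\rceil$ is at least $m/4$, the sequence $\nabla_k$ is non-increasing, and $\sum q_iq_{i'}|i-i'|\le2$. Thus \eqref{disagree} is at most $B\nabla_{\lfloor k/2\rfloor}$, and we sum over $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tcoupling}]
By Proposition \ref{Pconc}, each set $\{n:\varepsilon_n>1/k\}$ has logarithmic density zero. So does $\cE:=\bigcup_k\{n\ge y_k:\varepsilon_n>1/k\}$ if $y_k$ increases fast enough, and $\varepsilon_n\to0$ outside $\cE$. By Fubini's theorem and \eqref{typical}, there is a deterministic admissible $b_n$ such that
\begin{equation}\label{good}
x\in\cX_n\quad\text{and}\quad|\beta_n(x)-b_n|\le3/L
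\end{equation}
with probability at least $1-\varepsilon_n-2N^{-3}$. Let $\bq_n:=\bq^{b_n}$. Then $\bq_n\to\bp$ by Lemma \ref{Ltilt}.

Condition on the large entries and their positions, and suppose that \eqref{good} holds. By Lemmas \ref{Llocal} and \ref{Lcouple}, the small entries can be coupled with i.i.d.\ variables of law $\bq^{\beta_n(x)}$ with $o(\sqrt N)$ expected disagreements. For admissible $\beta$ we have $\sum_i|\partial_\beta q_i^\beta|=\sum_iq_i^\beta|i-\Lambda'(\beta)|\le2$. Hence passing to the law $\bq_n$ costs at most $3n/L=o(\sqrt N)$ further expected disagreements. At the $M=o(\sqrt N)$ large positions, we use independent variables with law $\bq_n$.

If \eqref{good} fails, we sample $X$ independently. In both cases the conditional law of $X$ is the required product law, and \eqref{coupling} follows.
\end{proof}

\begin{remark}\label{Rstable}
Let $\mu=1$ and $\sigma^2=\infty$, with $\bp$ attracted to a stable law of index in $(1,2]$. The stable density is positive at $0$. So Gnedenko's local limit theorem \cite[\S50]{GK} shows that Lemma \ref{Lcouple} applies directly, with $\bq=\bp$, $m=n$, $z=n-1$ and bounded $B$. The proof of Lemma \ref{Llocal}(ii) also applies to $\bp$. Thus \eqref{coupling} holds in this case with $\cE=\emptyset$ and $\bq_n=\bp$.
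\end{remark}

\begin{proof}[Proof of Theorem \ref{Tmain}]
If $\pip(T)=0$, then both terms in the numerator of \eqref{main} vanish, so we omit such trees. Let $\widehat\bp$ be the empirical distribution of $Y$. By Theorem \ref{Tcoupling} and the multinomial central limit theorem, $\widehat\bp\to\bp$ in probability, and the variables $\sqrt n(\widehat p_i-q_{n,i})$ converge jointly to centred normal variables with covariances $p_i\mathbf 1_{\{i=k\}}-p_ip_k$. By Taylor's formula, the variables $\sqrt n(\pi_{\widehat\bp}(T)-\pi_{\bq_n}(T))$ have a joint centred normal limit with covariances
\begin{equation}\label{second}
\Bigl(\sum_{i:p_i>0}\frac{n_T(i)n_{T'}(i)}{p_i}-|T||T'|\Bigr)\pip(T)\pip(T').
\end{equation}
Given $Y$, the joint law of the variables $(N_T(\cT_{\bp,n})-n\pi_{\widehat\bp}(T))/\sqrt n$ converges in probability to the centred normal law with covariances \eqref{gamma}, by the theorem from \cite{BHJ} quoted above. Hence the two limits hold jointly and are independent. The sum of \eqref{gamma} and \eqref{second} is \eqref{tgamma}.

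If a linear combination has limiting variance $0$, then by the last assertion of Theorem \ref{Tgiven} it involves only the one-vertex tree. That count has limiting variance $p_0(1-p_0)>0$, so the combination is trivial.
\end{proof}

\section{Proof of Theorem \ref{Tcounter}}\label{Scounter}

For a weight sequence $\bw$, let $\cT_{\bw,n}$ be the random tree of size $n$ with probabilities proportional to $\prod_iw_i^{n_T(i)}$. Its law depends only on $(w_i)_{i<n}$, and is unchanged if $w_i$ is replaced by the \emph{equivalent} weights $ab^iw_i$, where $a,b>0$.

For part (i) we repeatedly perturb a distribution with finite support. Let $\bq$ be critical with finite support, $q_0,q_1>0$, and variance $\tau^2$. Let $(a_x)_{x\in A}$ be positive numbers indexed by a finite set $A\subset(0,\infty)$. For large $N$, let $\bw^N$ be obtained from $\bq$ by adding the weight $a_x/N$ at the degree $\lfloor x\tau\sqrt N\rfloor$, for each $x\in A$. For $t>0$, let $Z_t:=\sum_xxM_x$, where the random vector $(M_x)\in\mathbb N_0^A$ has probabilities proportional to
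\begin{equation}\label{Zt}
\exp\Bigl(-\frac{(\sum_xxM_x)^2}{2t}\Bigr)\prod_{x\in A}\frac{(ta_x)^{M_x}}{M_x!}.
\end{equation}

\begin{lemma}\label{Lperturb}
Let $\delta>0$, and let $D$ be large enough in terms of $\bq$ and $\delta$. Then, for any fixed $(a_x)$, all large $N$ and all $n\in[N,2N]$, the number $\cL_n$ of leaves of $\cT_{\bw^N,n}$ is such that
\[
\frac{\tau(\cL_n-nq_0)}{q_0D\sqrt N}\qquad\text{and}\qquad\frac{Z_{n/N}}D
\]
have laws at L\'evy distance at most $\delta$.
\end{lemma}

\begin{proof}
The law of $Z_t$ is continuous in $t$, so it suffices to consider sequences with $n/N\to t\in[1,2]$. Let $M_x$ count the vertices of the new degree indexed by $x$, and let $M:=\sum_xM_x=O(\sqrt N)$. The probability of $(M_x)$ is proportional to $(n)_M\prod_x(a_x/N)^{M_x}/M_x!$ times the probability that $n-M$ variables with law $\bq$ have sum $n-1-\sum_xM_x\lfloor x\tau\sqrt N\rfloor$. By the local limit theorem and dominated convergence, this law converges to \eqref{Zt}.

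Fix $(M_x)$ and put $z:=\sum_xxM_x$. The other degrees are i.i.d.\ from an exponential tilt of $\bq$, conditioned on their sum being equal to its mean. This tilt has mean $1-z\tau\sqrt N/n+O(1/n)$. So its parameter is $-z\sqrt N/(\tau n)+O(1/n)$, and its mass at $0$ is $q_0+q_0z\sqrt N/(\tau n)+O(1/n)$. By the local limit theorem, for large $N$ each half of these degrees has density at most $2$ with respect to the i.i.d.\ law. Hence $\cL_n-nq_0-q_0z\sqrt N/\tau$ has conditional second moment at most $C_0N$ for large $N$, with an absolute constant $C_0$. The claim follows from Chebyshev's inequality when $q_0D/\tau$ is large.
\end{proof}

Let $\mathcal D$ be the family of laws on $\mathbb Z$ with probabilities proportional to $\exp(-(k-y)^2/(2t))$, where $y\in[0,1]$ and $t\in[1,2]$. This is a compact family of non-degenerate laws.

\begin{lemma}\label{Ldesign}
Fix $D\ge2$ and $\delta>0$.
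\begin{enumerate}[label=\upshape(\roman*)]
\item For every finitely supported law $\nu$, one can choose $(a_x)$ so that a translate of $Z_1/D$ has law within $\delta$ of $\nu$ in total variation.
\item One can choose $(a_x)$ so that, for every $t\in[1,2]$, a translate of $Z_t/D$ has law within $\delta$ of $\mathcal D$ in total variation.
\end{enumerate}
\end{lemma}

\begin{proof}
In both parts we let a parameter $x_0$ tend to infinity, and show that $M=\sum_xM_x$ equals $1$ with probability tending to $1$.

(i) For each atom $y$ of $\nu$, put $x=x_0+Dy$ and $a_x:=x_0\nu(\{y\})e^{x^2/2}$. In \eqref{Zt} with $t=1$, the total weight of $M=0$ is $1$ and that of $M=1$ is $x_0$. The weight of each value $M\ge2$ is at most $x_0^Me^{-(M-1)x_0^2/4}$. Given $M=1$, the law of $(Z_1-x_0)/D$ is $\nu$.

(ii) Here constants may depend on $D$. Let $\epsilon:=D^{-2}$ and $\phi(x):=x_0^\epsilon x^{2-\epsilon}/(2-\epsilon)$. Take $A:=D\mathbb Z\cap[x_0/2,3^{1/\epsilon}x_0]$ and $a_x:=e^{\phi(x)}$. The function $G_t(x):=\phi(x)-x^2/(2t)$ increases up to $x_t:=x_0t^{1/\epsilon}$ and then decreases. We have $G_t(x_t)\ge cx_0^2$ and $G_t''(x_t)=-\epsilon/t$, and $G_t'''=O(1/x_0)$ on $[x_0/2,\infty)$.

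Given $M=1$, the probability that $Z_t=Dk$ is proportional to $e^{G_t(Dk)}$. Taylor's formula gives
\[
G_t(Dk)-G_t(x_t)=-\Bigl(1+O\bigl(|Dk-x_t|/x_0\bigr)\Bigr)\frac{(k-x_t/D)^2}{2t}.
\]
For small $c$, the $O(x_0)$ points with $|Dk-x_t|>cx_0$ are negligible, by unimodality. So this conditional law is within $o(1)$ of a translate of a member of $\mathcal D$, uniformly in $t$. Also, $M=1$ has total weight at least $ce^{G_t(x_t)}$, so $M=0$ is negligible.

Finally, by convexity, $\phi(y+y')-\phi(y)-\phi(y')\ge cx_0^2$ for $y,y'\ge x_0/2$. Hence each value $M\ge2$ has total weight at most $(Cx_0)^Me^{G_t(x_t)-c(M-1)x_0^2}$, and these values are negligible too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tcounter}(i)]
Start with $\bq^{(1)}:=(1/4,1/2,1/4)$. At step $j$, apply Lemmas \ref{Lperturb} and \ref{Ldesign} with $\bq=\bq^{(j)}$ and $\delta=1/j$. At even steps use Lemma \ref{Ldesign}(ii). At odd steps use Lemma \ref{Ldesign}(i), letting $\nu$ run through a countable weakly dense set of finitely supported laws, each taken infinitely often.

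Let $\bq^{(j+1)}$ be the critical distribution equivalent to $\bw^N$. The added weights have total mass $O(1/N)$ and lie at degrees of order $\sqrt N$. Therefore, as $N\to\infty$, the factors $a,b$ in the equivalence tend to $1$, with $b<1$. So we may choose $N=N^{(j)}$ so large that Lemma \ref{Lperturb} applies, that the new degrees exceed $2N^{(j-1)}$, and that
\[
\sum_i\bigl(1+i+i^2/\varphi(i)\bigr)\bigl|q_i^{(j+1)}-q_i^{(j)}\bigr|\le2^{-j-3}.
\]
The limit $\bp:=\lim_j\bq^{(j)}$ is critical, has $p_0,p_1>0$, and satisfies the moment condition. On the degrees up to $2N^{(j)}$, all later distributions are equivalent to $\bq^{(j+1)}$, and hence so is $\bp$. Thus $\cT_{\bp,n}$ has the law designed at step $j$ for all $n\in[N^{(j)},2N^{(j)}]$.

The odd steps give (a). The union of the intervals $[N^{(j)},2N^{(j)}]$ over even $j$ has upper density at least $1/2$. Every increasing sequence in it has a subsequence along which $\cL_n$, suitably normalized, converges to a law in $\mathcal D$. By the convergence of types theorem, this gives (b).
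\end{proof}

\begin{proof}[Proof of Theorem \ref{Tcounter}(ii)]
Let $p_i:=c_0i^{-4}(2+\sin\sqrt i)$ for $i\ge1$, with $c_0$ so small that $\mu<1$, and put the remaining mass at $0$. Then $\sigma^2<\infty$. For a sufficiently small $\delta>0$, Bennett's inequality gives $\P(S_n=n-1,\ \max_{i\le n}\xi_i\le\delta n)=O(n^{-4})$. The probability that $S_n=n-1$ with two entries above $\delta n$ is at most $n^2\P(\xi_1>\delta n)\max_{i>\delta n}p_i=O(n^{-5})$.

Let $A_n:=(|\{i<n:\xi_i=0\}|-np_0)/\sqrt n$, and let $\phi$ be bounded and continuous. We condition on all entries except the one above $\delta n$. Since $n^4p_i$ is bounded for $i>\delta n$, the law of large numbers shows that
\[
\P(S_n=n-1)\E\phi\Bigl(\frac{\cL_n-np_0}{\sqrt n}\Bigr)=\frac{c_0}{(1-\mu)^4n^3}\Bigl(\E\bigl[\phi(A_n)\bigl(2+\sin\sqrt{|n-1-S_{n-1}|}\bigr)\bigr]+o(1)\Bigr).
\]
By the central limit theorem, $A_n$ and $\sqrt{|n-1-S_{n-1}|}-\sqrt{(1-\mu)n}$ converge jointly to a centred normal pair $(A,B)$, with $\Cov(A,B)=p_0\mu/(2\sqrt{1-\mu})\ne0$.

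Every subsequence has a further subsequence along which $\sqrt{(1-\mu)n}$ converges modulo $2\pi$, say to $\vartheta$. Along it, $(\cL_n-np_0)/\sqrt n$ converges to the law of $A$ biased by $2+\sin(\vartheta+B)$. The density of this law at $y$ is a normal density times a constant multiple of $2+c_1\sin(\vartheta+c_2y)$, where $c_1,c_2\ne0$. A ratio of two normal densities is never periodic and non-constant, so this law is not normal. We conclude again by convergence of types.
\end{proof}

\section{Proof of Theorem \ref{Tgiven}}\label{Sgiven}

Let $\bd=(d_1,\dots,d_n)\in\mathbb N_0^n$ with $\sum_vd_v\le n-1$. Give the labelled vertex $v$ an ordered list of $d_v$ \emph{slots}. Let $\cH_\bd$ be uniform among the forests obtained by placing a different vertex in each slot, as a child, without creating cycles. We identify an edge with its slot, and ignore empty slots when evaluating $F$. If $\sum_vd_v=n-1$, then forgetting the labels gives the uniform tree with the corresponding degree statistic.

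Fill the slots in any fixed order. The $k$-th slot may receive the root of any current tree other than its own, so there are $n-k$ choices, whatever happened before. Choosing uniformly at each step therefore produces $\cH_\bd$. Hence emptying prescribed slots gives the uniform forest with the reduced degrees. Also, for any $k$ prescribed placements that form a forest,
\begin{equation}\label{place}
\P(\text{all of them occur in }\cH_\bd)=1/(n-1)_k.
\end{equation}

\begin{lemma}\label{Lvar}
Let $n\ge3$, $\sum_vd_v=n-1$ and $\cT=\cH_\bd$. Let $G$ be a function on partially filled forests such that $|\Delta_eG|\le K$. Then
\begin{equation}\label{azuma}
\P(|G(\cT)-\E G(\cT)|\ge y)\le2\exp\bigl(-y^2/(18K^2n)\bigr),\qquad y\ge0.
\end{equation}
Let $(e,e')$ be a uniform pair of distinct slots, independent of $\cT$, and let $\varrho$ be the probability that the vertex in one of them is an ancestor of the vertex in the other. Then
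\begin{equation}\label{var}
\Var G(\cT)\le2n\E\bigl(G(\cT)-G(\cT-e-e')\bigr)^2+18K^2(n\varrho+1+\ln n).
\end{equation}
\end{lemma}

\begin{proof}
Fill the slots in an independent uniformly random order, and consider the Doob martingale of $G(\cT)$ given this order. At step $k$, let $e$ be the slot and $z$ the root of its current tree. For each other root $a$, let $\Omega_a$ be the set of completions with $a$ in $e$. For $a\ne b$ we define a bijection $\Omega_a\to\Omega_b$. Vertices are always moved together with whatever remains attached below them.
\begin{itemize}
\item If neither of $a,b$ is an ancestor of the other, exchange their positions.
\item If $b$ is an ancestor of $a$, then it is a proper ancestor of $z$. Put $z$ in the position of $b$ (possibly the root position), $b$ in $e$, and $a$ in the old slot of $z$. This exchanges two consecutive segments of the path to $a$. It is a bijection onto the trees in $\Omega_b$ in which $b$ is an ancestor of $a$.
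\item If $a$ is an ancestor of $b$, use the inverse of the previous map with the roles of $a$ and $b$ interchanged.
\end{itemize}
A tree and its image become equal after at most three edges are deleted from each. So the averages of $G$ over $\Omega_a$ and $\Omega_b$ differ by at most $6K$, and \eqref{azuma} is the Azuma--Hoeffding inequality.

Now let $a$ be the actual choice at step $k$, let $b$ be an independent choice, and let $\cT'$ be the image of $\cT$ (with $\cT'=\cT$ if $a=b$). By Jensen's inequality, the $k$-th martingale increment has variance at most $\frac12\E(G(\cT)-G(\cT'))^2$. The slot $e$ is uniform and independent of $\cT$. Given $\cT$ and $e$, the vertex $b$ is the root of $\cT$ with probability at most $1/(n-k)$. It occupies a given slot $e'\ne e$ with probability at most
\[
\frac{\P(e'\text{ is filled after }e)}{n-k}=\frac{n-1-k}{(n-2)(n-k)}\le\frac1{n-2}.
\]
In the first of the three cases, $\cT-e-e'=\cT'-e-e'$. By the symmetry between $a$ and $b$, this case contributes at most $2\E(G(\cT)-G(\cT-e-e'))^2$, with $(e,e')$ uniform. The other cases contribute at most $18K^2(\varrho+1/(n-k))$. Summing over $k$ gives \eqref{var}.
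\end{proof}

For an integer $K\ge2$, let $U=U_K$ be a random set of vertices, independent of the forest, chosen as follows. It contains all vertices of degree above $K$. For each $i\le K$, it contains a uniform subset of $\lfloor n(i)/K\rfloor$ of the $n(i)$ vertices of degree $i$.

\begin{lemma}\label{Lstab}
Assume Condition \ref{Cond}. Consider a sequence of forests $\cH=\cH_\bd$ with $n\to\infty$, such that the empirical distribution of $\bd$ tends to $\bp$.
\begin{enumerate}[label=\upshape(\roman*)]
\item If $e$ is the $k$-th slot of a vertex of degree $i$, with $i$ and $k$ fixed, then $\E\Delta_eF(\cH)$ has a limit that depends only on $\bp,f,i,k$.
\item If $\sum_vd_v=n-1$ and $e$ is a uniform slot, then
\[
\lim_{K\to\infty}\limsup_{n\to\infty}\E\bigl(\Delta_eF(\cH)-\Delta_eF(\cH^U)\bigr)^2=0.
\]
This remains true if another uniformly chosen edge is first deleted from $\cH$.
\end{enumerate}
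\end{lemma}

\begin{proof}
Fix $\delta>0$, and take $\mathcal B$ and $\ell$ from Condition \ref{Cond}. First let $e$ be as in (i), and let $v$ be its owner. A \emph{marked tree} is a tree $T$ with a marked vertex of degree $i$. Let $\pi^*(T)$ be the product of $p_d$ over the degrees $d$ of the unmarked vertices. Let $E_T$ be the event that some fringe tree of $\cH$ is a copy of $T$ with $v$ as the marked vertex. Counting labellings and using \eqref{place}, we get $\P(E_T)\to\pi^*(T)$. Since $\cT_\bp$ is a.s.\ finite, the trees with the mark at depth $l$ have total weight $\mu^l$.

\emph{The case $\mu=1$.} For each $l$, $\pi^*$ is a probability distribution on the trees with the mark at depth $l$. Under it, the proper ancestors of the mark have independent size-biased degrees, and the side branches are independent copies of $\cT_\bp$. A size-biased degree is at least $2$ with positive probability. So for large $l\ge\ell$ there is a finite set $\cS$ of such trees, of total weight at least $1-\delta$, whose side branches include $\mathcal B$. The events $E_T$, $T\in\cS$, are disjoint. On $E_T$, apply \eqref{screen} with $w$ the root of the copy. It shows that $\Delta_eF(\cH)$ is within $\delta$ of the number $\Delta_eF(T^w)$. The same holds for $\Delta_eF(\cH^U)$ if the copy avoids $U$.

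\emph{The case $\mu<1$.} Choose a finite set $\cS$ of marked trees with $(1-\mu)\sum_{T\in\cS}\pi^*(T)\ge1-\delta$, and let $K$ exceed all their degrees. Let $E_T'\subseteq E_T$ be the event that, in addition, the root of the copy is either a root of $\cH$ or the child of a vertex $w$ of degree above $K$. These events are disjoint. By \eqref{place}, applied to the complementary event that the parent has degree at most $K$,
\begin{equation}\label{component}
\P(E_T')\to\pi^*(T)\Bigl(1-\sum_{d\le K}dp_d\Bigr).
\end{equation}
Given the copy and the slot of $w$ that holds it, any $K$ other slots of $w$ carry asymptotically independent copies of $\cT_\bp$, again by \eqref{place}. For large $K$, these include $\mathcal B$ with probability at least $1-\delta$. In that event \eqref{screen} shows that $\Delta_eF(\cH)$ is within $\delta$ of $\Delta_eF(T)$; if the copy is a component of $\cH$, the two are equal. Moreover, $\Delta_eF(\cH^U)=\Delta_eF(T)$ if the copy avoids $U$, since $w\in U$.

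In both cases, $\E\Delta_eF(\cH)$ is eventually within $C\delta$ of a number that does not depend on the sequence. This proves (i). For large $K$, a copy of $T\in\cS$ meets $U$ with probability at most $|T|/K$. So the limit in (ii) holds for slots of vertices of any fixed degree.

The slots of vertices with degree in $(K_0,K]$ have asymptotic proportion at most $\sum_{d>K_0}dp_d$, which is small for large $K_0$. Consider finally the slots of vertices $v$ of degree above $K$. If $\mu=1$, their asymptotic proportion $1-\sum_{d\le K}dp_d$ is small too. If $\mu<1$, then $\Delta_eF(\cH^U)=0$, and the argument above with $w=v$ gives $|\Delta_eF(\cH)|\le\delta$ with probability at least $1-\delta-o(1)$. This proves (ii). Each application of \eqref{screen} used only a bounded number of edges, and another uniformly chosen edge is among them with probability $o(1)$. This gives the last claim.
\end{proof}

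\begin{proof}[Proof of Theorem \ref{Tgiven}]
Write $n=|\bn_\kappa|$ and $\cT=\cH_\bd$, where $\bd$ has the statistic $\bn_\kappa$. Given $U$, the forest $\cT^U$ is uniform with its degrees, and its degree distribution tends to a subcritical distribution $\bp^K$ on $\{0,\dots,K\}$. Let $F_R$ be the additive functional with toll function $f_R(T):=f(T)\mathbf 1_{\{|T|\le R\}}$. We approximate $F(\cT)$ by $F_R(\cT^U)$.

By Condition \ref{Cond}(i), $f$ is bounded on the trees with degrees at most $K$. Deleting an edge changes $f_R$ at no more than $R$ vertices, so $|\Delta_eF_R(H^U)|\le C_KR$. Furthermore, $\Delta_eF_R(H^U)=\Delta_eF(H^U)$ unless the component of $e$ in $H^U$ has more than $R$ vertices. By \eqref{component}, applied to $\cT^U$ and $\bp^K$, the component of a uniform vertex converges in law to $\cT_{\bp^K}$ biased by its size. This size has exponential tails. Hence we may choose $R=R(K)$ such that, for a uniform slot $e$,
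\[
\limsup_{\kappa\to\infty}\E\bigl(\Delta_eF(\cT^U)-\Delta_eF_R(\cT^U)\bigr)^2\le1/K,
\]
and such that the same holds after the deletion of another edge.

Apply \eqref{var} to $G(H):=F(H)-F_R(H^U)$. By symmetry, neither side depends on the value of $U$, so we may average over $U$. We have $\varrho\to0$, because the size of a random fringe tree is tight. Together with Lemma \ref{Lstab}(ii), this gives
\begin{equation}\label{approx}
\lim_{K\to\infty}\limsup_{\kappa\to\infty}n^{-1}\Var\bigl(F(\cT)-F_R(\cT^U)\bigr)=0.
\end{equation}

Take the degree sequence of $\cT^U$, and increase the degree of one leaf $v$ so that the sum becomes $n-1$. The corresponding uniform tree $\cT_*$ satisfies \eqref{conv} with limit $\bp^K$. Moreover, $\cT_*^v$ has the law of $\cT^U$, and $F_R(\cT_*)-F_R(\cT_*^v)$ is bounded for fixed $R$. By \cite[Theorem 8.1]{BHJ}, $(F_R(\cT^U)-\E F_R(\cT^U))/\sqrt n$ converges, together with its variance, to $\mathrm N(0,\gamma_{\bp^K}(f_R))$.

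By \eqref{approx} and Minkowski's inequality, the numbers $\gamma_{\bp^K}(f_{R(K)})^{1/2}$ form a Cauchy sequence. Let $\gamma_\bp(f)^{1/2}$ be its limit. Then \eqref{given} follows from \eqref{approx} and \cite[Theorem 3.2]{Billingsley}, and all moments converge by \eqref{azuma}.

Now let $f$ have finite support. Only trees with $\pip>0$ matter, and we consider only these. We have $\gamma_\bp(f)=\sum_{T,T'}f(T)f(T')\gamma_\bp(T,T')$. The stated condition is sufficient, since the number of leaves is deterministic. Conversely, let $\gamma_\bp(f)=0$, and suppose that the largest size $m$ of a tree with $f\ne0$ is at least $2$. By the Cauchy--Schwarz inequality, $\sum_Tf(T)\gamma_\bp(T,T')=0$ for every $T'$. By \eqref{tgamma} and \eqref{gamma}, this says that
\begin{equation}\label{affine}
F(T')+\sum_{T\ne T'}f(T)N_{T'}(T)\frac{\pip(T)}{\pip(T')}=a+\sum_ib_in_{T'}(i)
\end{equation}
for some constants $a$ and $b_i$. The sum on the left vanishes if $|T'|\ge m$. So $J(T):=F(T)-\sum_ib_in_T(i)$ equals $a$ for $|T|\ge m$.

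Suppose that $p_d>0$ for some $d\ge2$. Attach one large tree and $d-1$ copies of an arbitrary tree $T$ to a new root. Computing $J$ for the result gives $a=a+(d-1)J(T)-b_d$. Thus $J$ is constant, and so $f(T)$ depends only on the degree of the root. Every positive root degree occurs in arbitrarily large trees, so $f(T)=0$ for $|T|>1$, a contradiction.

Otherwise all trees are paths. Then $F$ is constant on the paths with at least $m$ vertices, so $b_1=0$. Comparing \eqref{affine} for the paths with $m$ and $m-1$ vertices gives $(1-p_1)f(T)=0$ for $|T|=m$, again a contradiction.
\end{proof}

\section{Application to additive functionals of Galton--Watson trees}\label{Sappl}

\begin{proof}[Proof of Theorem \ref{Tadd}]
Let $\Phi(\bd):=\E F(\cH_\bd)$, a symmetric function of $\bd$. The empirical distribution of $Y$ tends to $\bp$ in probability \cite[Theorem 7.11]{J12}. So, by Theorem \ref{Tgiven}, the conditional law of $(F(\cT_{\bp,n})-\Phi(Y))/\sqrt n$ given $Y$ converges in probability to $\mathrm N(0,\gamma_\bp(f))$. It suffices to show that $(\Phi(Y)-b_n)/\sqrt n$ has a centred normal limit for some constants $b_n$. The two limits are then independent, and $m_n=b_n+o(\sqrt n)$.

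Let $\bd^v$ be $\bd$ with $d_v$ replaced by $0$. By \eqref{vertex}, $|\Phi(\bd)-\Phi(\bd^v)|\le C$. Suppose that $d_v=i$ is fixed and that the empirical distribution of $\bd$ tends to $\bp$. Emptying the slots of $v$ one at a time and using Lemma \ref{Lstab}(i), we see that this difference has a limit $a_i$, with $|a_i|\le C$. Put
\[
\Psi(\bd):=\Phi(\bd)-\sum_va_{d_v}.
\]
We show that the fluctuations of $\Psi(Y)$ are $\op(\sqrt n)$.

Choose $\delta_n\to0$ such that $\P(Y\in\mathcal G_n)\to1$, where $\mathcal G_n$ is the set of sequences with sum $n-1$ whose empirical distribution is within $\delta_n$ of $\bp$ in total variation. Let $\omega_n(i)$ be the supremum of $|\Psi(\bd)-\Psi(\bd^v)|$ over all $\bd$ and $v$ such that $d_v=i$, the sum of $\bd$ is at most $n-1$, and its empirical distribution is within $3\delta_n$ of $\bp$ (an empty supremum is $0$). Then $\omega_n(i)\le C$, and $\omega_n(i)\to0$ for each $i$.

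Let $n_\bd(i)$ count the entries of $\bd$ equal to $i$. Two sequences in $\mathcal G_n$ can be brought to the same statistic by replacing their surplus entries of each positive value by $0$. Hence
\begin{equation}\label{lip}
|\Psi(\bd)-\Psi(\bd')|\le\rho(\bd,\bd'):=\sum_i\omega_n(i)|n_\bd(i)-n_{\bd'}(i)|,\qquad\bd,\bd'\in\mathcal G_n.
\end{equation}
The function $\widetilde\Psi(\bd):=\min_{\bd'\in\mathcal G_n}(\Psi(\bd')+\rho(\bd,\bd'))$ agrees with $\Psi$ on $\mathcal G_n$ and satisfies \eqref{lip} on all of $\mathbb N_0^n$.

Suppose that $\sigma^2=\infty$, and take $X$ from Theorem \ref{Tcoupling}, or from Remark \ref{Rstable} in the stable case. By \eqref{coupling}, $\widetilde\Psi(Y)-\widetilde\Psi(X)=\op(\sqrt n)$. By the Efron--Stein inequality, $\Var\widetilde\Psi(X)\le2n\E\omega_n(X_1)^2=o(n)$. Using \eqref{coupling} once more, we get
\[
\Phi(Y)=\E\widetilde\Psi(X)+\sum_{v=1}^na_{X_v}+\op(\sqrt n).
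\]
The central limit theorem for bounded i.i.d.\ variables completes this case, with $\widetilde\gamma_\bp(f)=\gamma_\bp(f)+\Var a_{\xi_1}$.

Suppose instead that $\mu=1$ and $\sigma^2<\infty$. By the local limit theorem, each half of $Y$ has bounded density with respect to the i.i.d.\ law. Thus $\E|n_Y(i)-np_i|\le C\sqrt{np_i}$, and $\sum_i\sqrt{p_i}<\infty$ by the Cauchy--Schwarz inequality. For an independent copy $Y'$, dominated convergence gives $\E\rho(Y,Y')=o(\sqrt n)$. So $\Psi(Y)$ is within $\op(\sqrt n)$ of a constant. Finally, $\sum_ia_i(n_Y(i)-np_i)/\sqrt n$ has a centred normal limit. Indeed, any finitely many degree counts are jointly asymptotically normal \cite[Example 2.2]{J16}, and the remaining terms are uniformly small by the same bound.
\end{proof}

\begin{proof}[Verification of Example \ref{Ex}]
Since $(H-e)^v=H^v$ when $v$ is the parent in $e$, \eqref{vertex} implies Condition \ref{Cond}(i). In (a) and (b), passing from $H$ to $H^v$ changes a bounded number of bounded tolls. In (c)--(e), deleting a vertex changes $F$ by a bounded amount (in (e) by interlacing), and $H$ and $H^v$ become equal when $v$ is deleted. So \eqref{vertex} holds in all cases.

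For Condition \ref{Cond}(ii), note that
\begin{equation}\label{above}
\Delta_eF(H)-\Delta_eF(H^w)=\sum_y\bigl(f(H_y)-f((H-e)_y)\bigr),
\end{equation}
where $y$ runs over $w$ and its ancestors. Below, $T_1,\dots,T_d$ are the fringe trees at the children of the root of $T$, and $\ell=0$ except in (b).

(a) If $f$ vanishes on trees with more than $R$ vertices, let $\mathcal B$ consist of $R$ one-vertex trees. All tolls in \eqref{above} vanish.

(b) Take $\mathcal B$ empty and $\ell$ larger than the number of generations on which $f$ depends.

(c) Here $f(T)=\prod_i(1-f(T_i))$. Let $\mathcal B$ be a single one-vertex tree. Its parent has toll $0$ in both $H$ and $H-e$, so the tolls agree from there up to the root. The matching number of a forest is its size minus its independence number.

(d) Here $f(T)=\ln(1+\exp(-\sum_if(T_i)))\in(0,\ln2]$. At a vertex with $k\ge0$ one-vertex side branches, a change in the sum is multiplied by at most $1/(1+2^k)$. So if $\mathcal B$ consists of $R$ one-vertex trees, then \eqref{above} is at most $2^{1-R}\ln2$ in absolute value.

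(e) We use the standard resolvent recursion; see \cite{Salez}, and \cite{DW} for multiplicities as additive functionals. Let $G_T(z)$ be the root entry of $(z-A)^{-1}$, where $A$ is the adjacency matrix of $T$. Then $G_T=1/(z-\sum_iG_{T_i})$. Also, $G_T$ is the product of the characteristic polynomials of the $T_i$, divided by that of $T$. Its zeros and poles are simple, and its residues are positive. Thus $f(T)$ is $1$ if $G_T(\lambda)=\infty$, is $-1$ if $G_T(\lambda)=0$, and is $0$ otherwise. Moreover, the value $G_T(\lambda)\in\mathbb R\cup\{\infty\}$ is determined by the values $G_{T_i}(\lambda)$.

Let $\mathcal B$ consist of a smallest tree with $\pip>0$ that has the eigenvalue $\lambda$. This tree has the value $\infty$. Its parent then has the value $0$ in both $H$ and $H-e$, and \eqref{above} vanishes.
\end{proof}

\appendix
\section{Proof of Lemma \ref{Llocal}}\label{App}

(i) We prove the local limit theorem
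\begin{equation}\label{llt}
\sup_{z\in h\mathbb Z}\Bigl|\sqrt{ms}\,P_m^\beta(z)-\frac h{\sqrt{2\pi}}\exp\Bigl(-\frac{(z-m(1-u(\beta)))^2}{2ms}\Bigr)\Bigr|\to0,
\end{equation}
uniformly in $m$ and $\beta$. We start from $P_m^\beta(z)=\frac h{2\pi}\int_{-\pi/h}^{\pi/h}\chi(t)^me^{-\mathrm itz}\,dt$.

Since $1-\cos y\ge y^2/3$ for $|y|\le1$, \eqref{chi} gives $|\chi(t)|^2\le e^{-st^2/2}$ for $|t|\le1/L$. The summands are bounded by $L$, and $L=o(\sqrt{ms})$ by \eqref{VN} and \eqref{Lj}. So Lindeberg's theorem and dominated convergence show that the range $|t|\le1/L$ yields the main term in \eqref{llt}.

For the remaining range, let $k:=\lfloor m/4\rfloor$. The function $|\chi|^{2k}$ has non-negative Fourier coefficients, and $(1-L|t|)_+$ has a non-negative Fourier transform. Hence, for an interval $I$ of length $1/L$ with midpoint $a$,
\[
\int_I|\chi|^{2k}\le2\int(1-L|t-a|)_+|\chi(t)|^{2k}\,dt\le2\int(1-L|t|)_+|\chi(t)|^{2k}\,dt\le\frac C{\sqrt{ms}}.
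\]
Now $|\chi|^m\le|\chi|^{2k}|\chi|^{2k}$. On each interval $[l/L,(l+1)/L]$ we use the last estimate for one factor and \eqref{VN} for the other. By \eqref{Lj}, this gives
\[
\sqrt{ms}\int_{1/L}^{\pi/h}|\chi|^m\le C\sum_{l\ge1}e^{-cV^{1/2}l^2}+CLe^{-c\sqrt N}\to0.
\]
This proves \eqref{llt}, and hence (i).

(ii) Fix a large $K$. Let $\bp^{[K]}$ be $\bp$ conditioned on $\{0,\dots,K\}$, let $s_K$ be its variance, and let $\nabla_k^{[K]}$ be the analogue of $\nabla_k$ for this distribution, which has span $h$. We use the local Edgeworth expansion with non-uniform remainder \cite[Chapter VII, \S3]{Petrov}. At a lattice point with standardized value $y$, the $k$-fold convolution of $\bp^{[K]}$ equals
\[
\frac{he^{-y^2/2}}{\sqrt{2\pi ks_K}}\Bigl(1+\frac{\Pi(y)}{\sqrt k}\Bigr)+\frac{o(1/k)}{1+|y|^3},
\]
uniformly in $y$, where $\Pi$ is a fixed polynomial. Summing the absolute differences gives $\nabla_k^{[K]}\le h(ks_K)^{-1/2}$ for $k\ge k_0(K)$.

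For large $N$ we have $\bq^\beta\ge\bp^{[K]}/2$ pointwise. So each summand can be sampled from $\bp^{[K]}$ with probability $1/2$, and from another law otherwise. Convolution does not increase the $\ell^1$ norm. Therefore $\nabla_k\le\nabla^{[K]}_{\lfloor k/4\rfloor}+2e^{-k/8}$, and
\[
\limsup_{N\to\infty}N^{-1/2}\sup_\beta\sum_{k\le2N}\nabla_k\le Cs_K^{-1/2}.
\]
Since $\sigma^2=\infty$, we have $s_K\to\infty$ as $K\to\infty$, and (ii) follows. \qed

\begin{thebibliography}{99}\small

\bibitem{Aldous} D. Aldous, Asymptotic fringe distributions for general families of random trees, \emph{Ann. Appl. Probab.} 1 (1991), 228--266.

\bibitem{AL} I. Armend\'ariz and M. Loulakis, Conditional distribution of heavy tailed random variables on large deviations of their sum, \emph{Stochastic Process. Appl.} 121 (2011), 1138--1147.

\bibitem{BHJ} G. Berzunza Ojeda, C. Holmgren and S. Janson, Fringe trees for random trees with given vertex degrees, arXiv:2312.04243 (version of December 2023).

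\bibitem{BHJ2} G. Berzunza Ojeda, C. Holmgren and S. Janson, Large fringe trees for random trees with given vertex degrees, arXiv:2604.06012.

\bibitem{Billingsley} P. Billingsley, \emph{Convergence of Probability Measures}, 2nd ed., Wiley, 1999.

\bibitem{DW} K. Dadedzi and S. Wagner, On the distribution of eigenvalues of increasing trees, \emph{Discrete Math.} 347 (2024), 113762.

\bibitem{Feller} W. Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed., Wiley, 1971.

\bibitem{GK} B. V. Gnedenko and A. N. Kolmogorov, \emph{Limit Distributions for Sums of Independent Random Variables}, Addison-Wesley, 1954.

\bibitem{GIKM} C. Greenhill, M. Isaev, M. Kwan and B. D. McKay, The average number of spanning trees in sparse graphs with given degrees, \emph{European J. Combin.} 63 (2017), 6--25.

\bibitem{ISZ} M. Isaev, A. Southwell and M. Zhukovskii, Distribution of tree parameters by martingale approach, arXiv:1912.09838.

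\bibitem{J12} S. Janson, Simply generated trees, conditioned Galton--Watson trees, random allocations and condensation, \emph{Probab. Surv.} 9 (2012), 103--252.

\bibitem{J16} S. Janson, Asymptotic normality of fringe subtrees and additive functionals in conditioned Galton--Watson trees, \emph{Random Structures Algorithms} 48 (2016), 57--101.

\bibitem{JJS} S. Janson, T. Jonsson and S. \"O. Stef\'ansson, Random trees with superexponential branching weights, \emph{J. Phys. A} 44 (2011), 485002.

\bibitem{KV} I. Kortchemski and L. Vetter, Rare subtree patterns in size-conditioned Bienaym\'e trees: Poisson approximation and declumping, arXiv:2607.22291.

\bibitem{Marton} K. Marton, A simple proof of the blowing-up lemma, \emph{IEEE Trans. Inform. Theory} 32 (1986), 445--446.

\bibitem{Penrose} M. D. Penrose, A central limit theorem with applications to percolation, epidemics and Boolean models, \emph{Ann. Probab.} 29 (2001), 1515--1546.

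\bibitem{Petrov} V. V. Petrov, \emph{Sums of Independent Random Variables}, Springer, 1975.

\bibitem{Pitman} J. Pitman, Coalescent random forests, \emph{J. Combin. Theory Ser. A} 85 (1999), 165--193.

\bibitem{RR} F. Rakotoniaina and D. Ralaivaosaona, Asymptotic normality for general subtree counts in conditioned Galton--Watson trees, arXiv:2603.08076.

\bibitem{RSW} D. Ralaivaosaona, M. \v Sileikis and S. Wagner, A central limit theorem for almost local additive tree functionals, \emph{Algorithmica} 82 (2020), 642--679.

\bibitem{Salez} J. Salez, Spectral atoms of unimodular random trees, \emph{J. Eur. Math. Soc.} 22 (2020), 345--363.

\bibitem{Thevenin} P. Th\'evenin, Vertices with fixed outdegrees in large Galton--Watson trees, \emph{Electron. J. Probab.} 25 (2020), paper no.~64.

\end{thebibliography}

\end{document}
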